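# A Degeneracy Algorithm with Optimal Exponent for Interfaces in Random Magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground states of a random bond ferromagnet are the minimum cuts of a network, and one maximum flow describes all of them. Counting them is much harder. On a cube of side $L$ in $d\ge3$ dimensions the transfer matrix takes time $\exp(\Theta(L^{d-1}))$. We give an exact algorithm that takes time $\exp(O(L^{d-2}))$ for every sample whose couplings are positive and of bounded ratio. The same bound holds for the expected time in the bond-diluted model, at every concentration above the percolation threshold. Under the counting Satisfiability Hypothesis the exponent $d-2$ is optimal in the worst case. The algorithm also yields exact correlations and uniform samples, and it applies to Potts ferromagnets.

## I. Introduction

Random magnets with discrete disorder often have exponentially many ground states. Their entropy and correlations at $T=0$ depend on all of these states. For ferromagnets, network flow algorithms find one ground state in polynomial time. Picard and Queyranne [1] showed that the residual graph of a maximum flow condenses to an acyclic graph whose directed partitions are exactly the minimum cuts. Bastea [2] found this construction independently and applied it to random field systems and to interfaces in the bond-diluted Ising model. In [2] the degeneracy is then obtained by enumeration, which is feasible only when the acyclic graph falls into small pieces.

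Counting minimum cuts is #P-complete [3]. Polynomial algorithms exist for planar graphs [4,5] and for graphs of bounded genus [6], and they cover the interface problem in $d=2$. For other graphs there are algorithms exponential in the treewidth [7], or in at least the size of the cut [8]. On a cube of side $L$ both quantities are of order $L^{d-1}$. The recently announced subexponential algorithms for satisfiability (see [9]) save only a polylogarithmic factor in the exponent. To our knowledge, no bound $\exp(O(L^{d-1-\epsilon}))$ was known for the interface problem in any $d\geq3$.

In this paper we obtain the bound $\exp(O(L^{d-2}))$, which in three dimensions replaces $e^{O(L^2)}$ by $e^{O(L)}$. We also prove a conditional lower bound with the same exponent. The idea is that an interface meets a typical hyperplane in a set of dimension $d-2$, so the spins on that hyperplane have a short description. Three difficulties arise:

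- The interface may have overhangs and several sheets.
- It crosses missing bonds at no cost.
- The suitable hyperplane depends on the ground state.

We handle the first two with a density estimate of the kind familiar for minimal surfaces (see [10,11] for lattice versions) and a standard percolation block argument [12,13]. We handle the third with the efficient inclusion-exclusion that Nederlof [14] introduced for counting patterns in planar graphs.

Section II defines the model and states two geometric results. Section III gives the algorithm, the main result (Proposition 4) and the lower bounds. Section IV contains applications. Propositions 1–5 are proved in the Appendix.

## II. Ground states on slices of the lattice

Fix $d\ge3$ and $\kappa\ge1$. Let $\Lambda=\{0,\dots,L-1\}^d$ with $L\geq3$, and let $\partial\Lambda$ be the set of sites with a coordinate equal to $0$ or $L-1$. Up to a factor 2 and an additive constant, the Ising Hamiltonian is

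$$H(\sigma)=\sum_{\langle xy\rangle}J_{xy}\,\mathbf 1[\sigma_x\ne\sigma_y],\qquad J_{xy}\in\{0\}\cup[1,\kappa]. \tag{1}$$

The couplings are rational, and running times are stated up to a factor polynomial in the input length. A bond is *open* if $J_{xy}>0$. It is *broken* if it is open and its two spins differ.

A *boundary condition* makes any set of directions periodic and pins any set of spins of $\partial\Lambda$ to given values. We regard every direction as periodic, with closed wrap-around bonds where necessary. The *interface geometry* of [2] is periodic in the first $d-1$ (horizontal) directions. Its bottom plate $x_d=0$ is pinned to $+$ and its top plate $x_d=L-1$ to $-$. We want the number $D$ of ground states.

In the *diluted model* the bonds are open independently with probability $p$. The nonzero couplings and the boundary condition are arbitrary, and may depend on which bonds are open. The value $p=1$ therefore covers all samples with couplings in $[1,\kappa]$. We write $p_c$ for the bond percolation threshold of $\mathbb Z^d$.

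Condensing the residual graph need not simplify the problem. Take $J\equiv1$, pin to $+$ the sites with a zero coordinate, and pin the rest of $\partial\Lambda$ to $-$. Each lattice line through the interior must contain a broken bond, so the ground states are the configurations that are monotone along every such line. No two interior sites are merged, and the acyclic graph still has treewidth of order $L^{d-1}$.

We need several definitions. Let $V$ be the set of sites joined to $\partial\Lambda$ by an open path, including $\partial\Lambda$ itself. Each open cluster outside $V$ contributes a factor 2 to $D$. From now on we pin all spins outside $V$ to $+$.

A *box* is a product of $d$ cyclic intervals, each an arc of $\mathbb Z/L\mathbb Z$ or the whole circle. A *slice* of a box consists of its sites with a given value of one coordinate. The *faces* of a box are the layers of sites just outside it, of which there are at most $2d$. A *ground state of a box* minimizes the energy of the bonds with an end in the box, for some given spins on the faces.

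A *cube* of side $r=2^j$ is a set $z+\{0,\dots,r-1\}^d$ with *corner* $z\in r\mathbb Z^d$. A *pattern* on a slice or face is an assignment of spins to its sites in $V$ that respects the pins. Its *complexity* is the number of cubes, of all sides $2,4,\dots,2^{\lceil\log_2L\rceil}$, on which it is not constant. This is the number of internal nodes of its quadtree [15]. Restricting a pattern cannot increase its complexity.

Distances are taken in the maximum norm, and $B_s(x)$ is the ball of radius $s$ about $x$. Let $U_\rho(x)$ be the event that both of the following hold:

1. An open path joins $B_\rho(x)$ to a site at distance $5\rho$ from $x$.
2. Any two sites of $B_{2\rho}(x)$ that have open paths to distance $4\rho$ from $x$ are joined by an open path inside $B_{4\rho}(x)$.

Consider a cube of side $r$ and corner $z$ with $B_{6r}(z)\subset\Lambda\setminus\partial\Lambda$. It is *good* if $U_\rho(x)$ holds for all $x\in B_{5r}(z)$, where $\rho=(\log_2r)^2$, and *bad* otherwise. A configuration is *minimal in* a set $X\subset\Lambda\setminus\partial\Lambda$ if no change of the spins in $X\cap V$ lowers $H$.

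**Proposition 1.** There is $r_*=r_*(d,\kappa)$ with the following property. Let $z$ be the corner of a good cube of side $r\ge r_*$, and let $\sigma$ be minimal in $B_{6r}(z)$. If $B_{3r}(z)$ contains a broken bond, then $B_{5r}(z)$ contains more than $r^{5/4}$ broken bonds.

Any exponent above 1 would serve, since it makes a sum over scales converge.

Fix a power of two $r_0\ge r_*$. Two cubes of side $r$ *touch* if their corners are at distance $r$, and connectivity of sets of cubes refers to this relation. A sample is *$n$-regular* if, for each side $r$ with $r_0\le r\le L$, every connected set of $n$ cubes, each of them good or bad, contains at least $n/2$ good ones. For $p=1$ every sample is 1-regular. For $n>L^d$ the condition is empty.

**Proposition 2.** There is an integer $C_1=C_1(d,\kappa,r_0)$ such that the following holds in every $n$-regular sample. Let $R$ be a box, and choose a longest side of it. Then every ground state of $R$ has a slice, perpendicular to that side, whose pattern has complexity at most

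$$K=C_1L^{d-2}+2^{d+2}n. \tag{2}$$

## III. A faster degeneracy algorithm

The first step, *cluster removal*, finds $V$ and the number $n_{\rm cl}$ of open clusters outside it.

The second step, *sample testing*, finds the least $n=n^*\geq1$ for which the sample is $n$-regular. A connected set of $n$ cubes is traced by a walk of fewer than $2n$ steps around a spanning tree. So at most $9^{dn}$ such sets contain a given cube, and we inspect them all. We then define $K$ by (2) with $n=n^*$, and call a pattern *simple* if its complexity is at most $K$.

The third step is *pattern listing*. Label a cube $+$, $-$ or "mixed" according to the values of the pattern on it, using $+$ if there are none. The pattern is determined by the label of the largest cube and the labels of the $2^d$ children of each mixed cube. Hence each slice or face carries at most

$$F=3^{1+2^dK} \tag{3}$$

simple patterns. We list them by decoding all strings of labels.

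The last step is *slice summation*. We work with pairs $(E,W)$ of an energy and an integer, under the operations

$$(E,W)\otimes(E',W')=(E+E',WW'),$$

$$(E,W)\oplus(E',W')=\begin{cases}(E,W),&E<E',\\ (E,W+W'),&E=E',\\ (E',W'),&E>E'.\end{cases}$$

With the zero element $(\infty,0)$ these form a commutative semiring. A finite energy is retained even when $W=0$.

Give each site weights $w_x(\pm)\in\{0,1,-1\}$. For the degeneracy all weights equal 1. For a box $R$ with patterns $\tau$ on its faces, define

$$Z(R,\tau)=\bigoplus_\sigma\Big(H_R(\sigma|\tau),\ \prod_{x\in R\cap V}w_x(\sigma_x)\Big). \tag{4}$$

Here $\sigma$ runs over the configurations of $R$ that respect the pins, and $H_R$ is the energy of the bonds with an end in $R$. An empty box has $Z=(0,1)$.

We tabulate $Z(R,\tau)$ for all boxes and all simple patterns on their faces, in order of increasing volume. Let $I$ be the set of positions along a longest side of $R$. Removing the slices at a nonempty set $\Theta\subset I$ of positions leaves smaller boxes $R'$ with no bonds between them. We use the recursion

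$$Z(R,\tau)=\bigoplus_{\emptyset\ne\Theta\subset I}\ \bigoplus_{(\tau_t)_{t\in\Theta}}\big(E_\Theta,\,(-1)^{|\Theta|-1}w_\Theta\big)\otimes\bigotimes_{R'}Z(R',\tau'). \tag{5}$$

In (5):

- $\tau_t$ runs over the simple patterns on slice $t$.
- $w_\Theta$ is the product of the weights on the chosen slices.
- $E_\Theta$ is the energy of the bonds with an end in $R$ and no end in any $R'$.
- $\tau'$ is inherited from $\tau$ and the $\tau_t$, so its patterns are simple.

**Proposition 3.** Equation (5) holds, and the whole table can be computed in time $O(F^{2d+3})$. If all weights are 1 and $Z(\Lambda)=(E,W)$, then $E$ is the ground state energy and $D=2^{n_{\rm cl}}W$.

Thus the output is correct for every sample, and only the running time is random. Our main result bounds it.

**Proposition 4.** Let $d\ge3$, $\kappa\ge1$ and $p_c<p\le1$. For a suitable $r_0=r_0(d,\kappa,p)$, the algorithm computes the exact degeneracy of the diluted model, with any boundary condition, in expected time

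$$\exp\big(O(L^{d-2})\big).$$

A bound of the same form holds outside an event of probability at most $L^{d+1}\exp(-L^{d-2})$. For $p=1$ it holds for every sample.

For the lower bounds we do not use the Exponential Time Hypothesis, whose refutation has been announced. We use the counting version #SH of the Satisfiability Hypothesis of Stearns and Hunt [16]. In the form given in [9], it says that for no $\epsilon>0$ can the satisfying assignments of a 3-CNF formula with $N$ variables and clauses in total be counted in time $2^{O(N^{1-\epsilon})}$.

**Proposition 5.** Let $d\ge3$ and $\epsilon>0$, and consider the interface geometry.

(a) There is $\kappa=\kappa(d)$ such that computing $D$ for couplings in $\{1,\dots,\kappa\}$ is #P-hard. Under #SH it cannot be done in time $\exp(O(L^{d-2-\epsilon}))$.

(b) Under #SH, $D$ cannot be computed in time $\exp(O(L^{d-1-\epsilon}))$ for all samples with couplings in $\{0,1\}$.

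Part (a) shows that the exponent in Proposition 4 is optimal at $p=1$. Part (b) shows that the randomness of the dilution is needed. Under #SH, no worst-case algorithm for general graphs, or even for subgraphs of the lattice, can attain our bound.

## IV. Applications

*The bond-diluted interface.* The interface model of [2] is the case $\kappa=1$. For every $p>p_c$ its degeneracy in three dimensions is found in expected time $e^{O(L)}$. For $p<p_c$ all open clusters have $O(\log L)$ sites with high probability [13], and enumeration is already polynomial.

*Correlations and sampling.* Taking $w_x(\sigma_x)=\sigma_x$ at chosen sites of $V$ gives the sum of the corresponding spin product over all ground states. Taking weights 0 and 1 counts the ground states with prescribed spins. We can therefore draw the spins of $V$ one at a time from their exact conditional laws, and give each remaining cluster an independent fair sign. This produces an exactly uniform ground state within the time bound of Proposition 4.

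*Potts ferromagnets.* The proofs of Propositions 1–4 use only whether two spins are equal. They hold for (1) with any fixed number $q$ of spin values, with $q+1$ in place of 3 in (3) and $q^{n_{\rm cl}}$ in place of $2^{n_{\rm cl}}$. For $q\ge3$, finding even one ground state is a multiterminal cut problem, which is NP-hard on general graphs [17].

*The random field Ising model.* Let $p=1$ and add $\sum_xh_x\mathbf 1[\sigma_x=-]$ to (1), where $|h_x|\le h$ and $\eta=h+1/L\le1/2$. The comparison that gives (7) below now shows that a ground state of a box with longest side $\ell$ has $O(\ell^{d-1}+h\ell^d)$ broken bonds. So some slice perpendicular to that side contains $O(\eta L^{d-1})$ of them.

Use this condition as the definition of a simple pattern, and include the fields on the chosen slices in $E_\Theta$. Simplicity is again preserved by restriction. A pattern is fixed by its broken bonds and one spin in each of the at most $2^d$ components of the slice. The proof of Proposition 3 then gives the time $\exp(O(\eta\log(1/\eta)L^{d-1}))$. The base of the exponential tends to 1 at weak field, but at fixed $h$ no power of $L$ is gained.

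In summary, the exact degeneracy of a $d$-dimensional interface problem can be computed in time exponential in $L^{d-2}$, and under #SH this exponent cannot be lowered in the worst case. We have not treated $p=p_c$, and we have no lower bound for typical samples. The constants in our estimates are large, and we make no claim about speed at small $L$.

## Appendix

We use two published results and one elementary lemma.

**Theorem A** (local uniqueness in supercritical percolation; [12] and [13, Ch. 7]). For $d\ge3$ and $p>p_c$ there is $c>0$ such that $\Pr[U_\rho(x)]\ge1-e^{-c\rho}$ for all large $\rho$.

**Theorem B** (Kesten [18, Lemma 2.23]; see also [19]). Let $A\subset\mathbb Z^d$ be finite and connected under steps of maximum norm 1. Consider the sites at distance 1 from $A$ that can be joined to infinity by a nearest-neighbour path avoiding $A$. They form a nearest-neighbour connected set.

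**Lemma.** Colour the grid $\{1,\dots,M\}^g$, $g\ge2$, so that at most $b<M$ bonds have ends of different colours. Then all but at most $b^2/4$ sites have the same colour.

*Proof.* Let $g=2$, and suppose there are $b_1$ such bonds in rows and $b_2$ in columns. Some row and some column are monochromatic, so all monochromatic rows and columns share one colour. A site of another colour lies in a row and a column that are not monochromatic. There are at most $b_1b_2\le b^2/4$ such sites.

For $g>2$, apply this to a family of parallel coordinate planes. The exceptional sites number at most $b^2/4$ in total. Adjacent planes have the same dominant colour, since otherwise at least $M^2-b^2/4>b$ bonds between them would have different ends. ∎

### Proposition 1 (density of broken bonds)

*Proof.* Write $B_s=B_s(z)$ and $\gamma=4\kappa d^3(9\rho)^{2d}$. Choose $r_*\geq2$ so that $\gamma^3<r$ for all $r\ge r_*$. In particular $8\rho\le r$.

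For $x\in B_{5r}$ let $\pi(x)\in B_\rho(x)$ be the lexicographically first site with an open path to distance $5\rho$ from $x$. Put $\hat\sigma_x=\sigma_{\pi(x)}$. Call $x$ *clean* if $B_{4\rho}(x)$ contains no broken bond.

The second condition of $U_\rho(x)$ applies to $\pi(x)$, to $\pi(y)$ for each neighbour $y\in B_{5r}$ of $x$, and to $x$ itself if $x\in V$. Hence, for clean $x$,

$$\hat\sigma_y=\hat\sigma_x\ \text{ for these neighbours } y,\qquad \sigma_x=\hat\sigma_x\ \text{ if }x\in V. \tag{6}$$

We claim the following for $j\in\{3,4\}$. If $B_{(j+1)r}$ contains at most $\beta$ broken bonds and $\gamma\beta^2/r^2<r$, then $B_{jr}$ contains at most $\gamma\beta^2/r^2$ broken bonds.

Consider the spheres $B_s\setminus B_{s-1}$ with $jr<s\le(j+1)r-4\rho$. There are at least $r/2$ of them. A broken bond makes at most $(9\rho)^d$ sites unclean, so one of these spheres has $k\le2(9\rho)^d\beta/r$ unclean sites. Then

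$$\kappa d^3k^2\le\gamma\beta^2/r^2<r.$$

By (6), $\hat\sigma$ differs across at most $dk$ lattice bonds of this sphere. The sphere consists of $2d$ sides, each a grid of dimension $d-1\ge2$. By the Lemma, $\hat\sigma$ is constant on each side apart from at most $(dk)^2/4<r/4$ sites. Two sides that are not opposite share more than $r$ sites, so all sides have the same dominant value $a$. By (6) again, the number of sites of $V$ on the sphere with $\sigma_x\ne a$ is at most

$$2d(dk)^2/4+k\le d^3k^2.$$

Now set every spin of $V\cap B_{s-1}$ to $a$. Each site of the sphere has at most one neighbour in $B_{s-1}$, so the bonds with an end in $B_{s-1}$ then have energy at most $\kappa d^3k^2$. By minimality their energy in $\sigma$ is no larger. Each broken bond costs at least 1, and the claim follows.

Suppose $B_{5r}$ contains at most $r^{5/4}$ broken bonds. Then $B_{4r}$ contains at most $\gamma r^{1/2}<r$. Applying the claim again, $B_{3r}$ contains at most $\gamma^3/r<1$, and so none. ∎

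### Proposition 2 (existence of a slice of small complexity)

*Proof.* Let $\sigma$ be a ground state of $R$, and let $\ell$ be the length of the longest side. Cutting at the wrap-around bonds splits $R$ into at most $2^d$ *pieces*, each a product of ordinary intervals. Fix a piece $R_0$ and put $X=R_0\setminus\partial\Lambda$. Then $\sigma$ is minimal in $X$. Comparison with the configuration that is $+$ on $X$ gives

$$\#\{\text{broken bonds with an end in }X\}\le2d\kappa\,\ell^{d-1}. \tag{7}$$

Fix a side $r$ with $r_0\le r\le\ell$. We classify the cubes of that side, writing $z$ for the corner.

- A cube is *inner* if $B_{6r}(z)\subset X$.
- The *rim* consists of the inner cubes that touch a cube that is not inner.
- An inner cube is *active* if $B_{3r}(z)$ contains a broken bond.
- An inner cube is *quiet* if it is good and not active.
- An inner cube is *mixed* if $\sigma$ is not constant on its sites in $V$.

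The inner cubes form a rectangular array, so the rim is connected or empty. The rim cubes, together with the non-inner cubes that meet $R_0$, number $O((\ell/r)^{d-1})$.

Each bond lies in at most $11^d$ of the balls $B_{5r}(z)$. By Proposition 1 and (7), there are $O(\ell^{d-1}r^{-5/4})$ good active cubes.

For a quiet cube all sites of $B_{2r}(z)$ are clean. By (6), $\hat\sigma$ is constant on $B_{2r}(z)$ and agrees with $\sigma$ on $V\cap B_{2r}(z)$. So a quiet cube is not mixed, and touching quiet cubes have the same value of $\hat\sigma$.

Consider the set of inner cubes that are in the rim or are not quiet. Let $A$ be its component containing the rim. We claim that $A$ contains every mixed cube.

Suppose a mixed cube lies in another component $A'$. All cubes outside $A'$ that touch it are quiet. By Theorem B, applied to the lattice of cubes, the exterior ones form a connected set. They therefore share one value $a$ of $\hat\sigma$.

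Let $Y$ be the set of sites of $V$ in the cubes of $A'$ and in the cubes that $A'$ separates from infinity. All these cubes are inner, so $Y\subset X$. Every open bond leaving $Y$ ends at a site of $V$ in one of the exterior quiet cubes, and that site has spin $a$. Setting $\sigma=a$ on $Y$ would leave no broken bond with an end in $Y$. By minimality, $\sigma$ has no such bond. Every site of $Y$ has an open path to $\partial\Lambda$, and this path leaves $Y$. Hence $\sigma=a$ on $Y$, a contradiction.

Next we bound $|A|$. Suppose $|A|\ge n$, and root a spanning tree of $A$. Repeatedly remove a smallest rooted subtree (a vertex with all its descendants) having at least $n$ cubes. Each removed subtree has at most $(3^d-1)n$ cubes, and fewer than $n$ cubes remain at the end. So $A$ contains at least $|A|/(3^dn)$ disjoint connected sets of $n$ cubes. By regularity it contains at least $|A|/(2\cdot3^d)$ good cubes, and each of these is active or in the rim.

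Whether or not $|A|\geq n$, it follows that

$$\#\{\text{cubes of side }r\text{ that meet }R_0\text{ and are mixed or not inner}\}\le C\ell^{d-1}r^{-5/4}+n, \tag{8}$$

with $C=C(d,\kappa)$. Here we used $d-1>5/4$.

We now average the complexity over the $\ell$ slices. Assume first that $\ell\ge r_0^{d+1}$. There are three ranges of scales.

*Sides $r_0\le r\le\ell$.* A cube that contributes to the complexity of some slice is counted in (8) for some piece, and it meets at most $r$ slices. The average contribution is at most

$$\sum_r\frac r\ell\,2^d\big(C\ell^{d-1}r^{-5/4}+n\big)\le O(\ell^{d-2})+2^{d+1}n,$$

because $r$ runs over powers of two.

*Sides $r<r_0$.* A contributing cube lies in a contributing cube of side $r_0$, which contains fewer than $r_0^d$ smaller cubes of side at least 2. The average contribution is at most

$$r_0^d\,\frac{r_0}{\ell}\,2^d\big(C\ell^{d-1}+n\big)\le O(\ell^{d-2})+2^dn.$$

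*Sides $r>\ell$.* At most $4^d$ cubes of each side meet $R$, so the contribution is $O(\log L)$.

The average is therefore at most (2) for a suitable $C_1$, and so is the complexity of some slice. If instead $\ell<r_0^{d+1}$, every slice has $O(1)$ sites and hence complexity $O(\log L)$. ∎

### Proposition 3 (correctness and cost of slice summation)

*Proof.* For a configuration $\sigma$ of $R$, let $\Theta(\sigma)$ be the set of positions at which its slice is simple. Let $w(\sigma)$ be its weight. Substitute (4) into the right side of (5) and use distributivity. The result is

$$\bigoplus_\sigma\ \bigoplus_{\emptyset\ne\Theta\subset\Theta(\sigma)}\big(H_R(\sigma|\tau),\,(-1)^{|\Theta|-1}w(\sigma)\big)=\bigoplus_{\sigma:\ \Theta(\sigma)\ne\emptyset}\big(H_R(\sigma|\tau),\,w(\sigma)\big),$$

since the signs sum to 1 whenever $\Theta(\sigma)\ne\emptyset$. By Proposition 2, every ground state of $R$ appears in the last sum. The omitted configurations have higher energy and do not affect (4). This proves (5).

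To evaluate (5), list the chosen positions in order along the side. Each term is a product of factors of three kinds. They depend on one chosen slice, on two consecutive chosen slices, or on the first and last chosen slices. The third kind is needed only when the side is a whole circle.

Fix the first slice and its pattern. What remains is a sum over paths in an acyclic graph whose nodes are the at most $LF$ pairs $(t,\tau_t)$. So one entry costs $O((LF)^3)$ semiring operations, on numbers of polynomial length. There are at most $L^{2d}F^{2d}$ entries. The last entry is $\Lambda$ itself, which has no faces. ∎

### Proposition 4 (running time)

*Proof.* By (2), (3) and Proposition 3, the total time including sample testing is at most

$$\exp\big(C_2L^{d-2}+C_3n^*\big).$$

The constant $C_2$ depends on $r_0$, but $C_3$ does not. For $p=1$ we have $n^*=1$, which settles that case.

Let $p_c<p<1$. By Theorem A, a cube of large side $r$ is bad with probability at most $(11r)^de^{-c(\log_2r)^2}$. Let $\delta$ be the supremum of this bound over $r\ge r_0$. It tends to 0 as $r_0\to\infty$.

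Whether a cube is good depends only on the bonds in $B_{6r}(z)$. So distinct cubes whose corners are congruent modulo $13r$ are independent. If a set of $n$ cubes has more than $n/2$ bad ones, then more than $n/(2\cdot13^d)$ of these lie in one congruence class. Summing over sides, connected sets and their subsets gives

$$\Pr[\text{not $n$-regular}]\le L^{d+1}\,9^{dn}\,2^n\,\delta^{\,n/(2\cdot13^d)}.$$

Choose $r_0$ so large that this is at most $L^{d+1}e^{-(C_3+1)n}$ for all $n\geq1$. If $n^*>n$, the sample is not $n$-regular. Hence

$$\mathbb E\,e^{C_3n^*}\le e^{C_3}+\sum_{n\ge1}e^{C_3(n+1)}L^{d+1}e^{-(C_3+1)n}\le2e^{C_3}L^{d+1}.$$

This bounds the expected time. Taking $n=L^{d-2}$ gives the probability estimate. ∎

### Proposition 5 (lower bounds)

*Proof.* Put $k=d-2$ in case (a) and $k=d-1$ in case (b). Let $\varphi$ be a 3-CNF formula of size $N$. We may assume that each variable occurs a bounded number of times. Indeed, replacing its occurrences by copies tied in a cycle of implications preserves the count and keeps the size $O(N)$.

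We reduce counting the satisfying assignments of $\varphi$, in polynomial time, to computing $D$ for $O(N)$ samples with

$$L=O\big((N\log N)^{1/k}\big).$$

This gives #P-hardness. Moreover, a time $\exp(O(L^{k-\epsilon}))$ for $D$ would give a time $2^{O(N^{1-\epsilon'})}$ for $\varphi$ with $\epsilon'>0$, contradicting #SH. The first three steps use standard tools: counting modulo primes [20], permutation routing [21], and wiring in grids as in [22].

*Step 1: implications.* An *implication system* is a directed graph on Boolean variables in which an arc $u\to v$ requires $x_u\ge x_v$.

For each $q\ge2$ there is a binary tree with $O(\log q)$ vertices, directed away from its root, that has exactly $q$ solutions. A single vertex has 2. Adding a new root above a tree with $w$ solutions gives $w+1$ solutions, or $2w+1$ if the new root also receives a leaf. These two operations reach $q$ in $O(\log q)$ steps.

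Draw arcs from some given variables to the root of a fresh copy of the tree. The copy has $q$ extensions if the given variables are all 1, and one extension otherwise. With all these arcs and all tree arcs reversed, it has $q$ extensions if the given variables are all 0, and one otherwise.

Take one variable for each literal of $\varphi$. Attach a gadget of each kind to every pair of opposite literals, and a gadget of the second kind to every clause. Modulo $q$, the number of solutions is the number of satisfying assignments of $\varphi$. By Chebyshev's bound and the Chinese remainder theorem, the primes $q=O(N)$ determine that number. Each system has $\nu=O(N\log N)$ variables and degree at most an absolute constant $\Delta$.

*Step 2: routing.* Let $m=\lceil\nu^{1/k}\rceil$ and $[m]=\{1,\dots,m\}$. Place the variables at distinct points of $[m]^k$. Split the arcs into at most $2\Delta$ matchings, and extend each matching to a permutation of $[m]^k$.

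Every such permutation is a product of $2k-1$ permutations that each change only one coordinate. To see this, join the line in direction $k$ through each point to the line through its image. This gives an $m$-regular bipartite multigraph, which splits into $m$ perfect matchings. Move each point along its line to the index of its matching, treat each hyperplane by induction, and then correct coordinate $k$.

We realize the product by paths in the grid $[m]^k\times[(2k-1)m]$, using $m$ layers for each factor. A path whose changing coordinate has value $a$ follows its column to the $a$-th of these layers. It moves within that layer to its new column and continues there. At most three paths of one permutation use any point.

Let $\Gamma_v$ be the whole column of $v$ together with the paths of the arcs leaving $v$. These sets are connected, $\Gamma_u$ meets $\Gamma_v$ whenever $u\to v$, and each point lies in at most $c_0=1+6\Delta$ of them.

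*Step 3: separating the sets.* Place this grid in $\mathbb Z^d$, as one horizontal layer in case (a) and with vertical columns in case (b). Replace each point by a brick of height $c_0$ and large constant width. Give each $\Gamma_v$ through the point its own horizontal sheet of the brick. We need the following links:

- between the sheets of the same $v$ in adjacent bricks;
- between the sheets of $u$ and $v$ in one common brick, for each arc $u\to v$;
- in case (b), from the sheets of $v$ at the two ends of its column to the two plates.

Each link is a vertical segment, assigned to $v$ and deleted from the other sheets that it pierces. For horizontally adjacent bricks the segment runs along their common wall.

Each brick is involved in boundedly many links. So links in the same or adjacent bricks can be given horizontal positions at distance at least 3. The pierced sheets stay connected because $d-1\ge2$.

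We obtain disjoint connected sets $\Gamma'_v$, with a chosen bond between $\Gamma'_u$ and $\Gamma'_v$ for each arc. The layout has width $O(m)$. Its height is $O(1)$ in case (a) and $O(m)$ in case (b).

*Step 4: couplings from paths.* Suppose each bond of $\Lambda$ is labelled as absent, rigid, or an arrow $x\to y$. Suppose also that we have $f$ paths from the bottom plate to the top plate such that:

- they use only rigid bonds and forward arrows;
- they cover every arrow;
- they use no bond more than $\kappa-1$ times in total, where $\kappa$ is an integer.

Set $J=0$ on absent bonds and $J=\kappa$ on rigid bonds. On an arrow let $J$ be the number of times it is used.

Then $H(\sigma)$ is at least the total number of sign changes along the paths, and this number is at least $f$. Equality holds throughout exactly when no rigid bond is broken and $\sigma_x\ge\sigma_y$ on every arrow. If such configurations exist, they are the ground states. They do exist in both constructions below, because an implication system always has the all-zero solution.

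*Step 5: case (a).* Place the layout at heights at least 1. Call a bond of the layout *used* if it lies inside some $\Gamma'_v$ or was chosen for an arc. Magnify the layout by 4, and take $L=O(m)$ divisible by 4. Let $e_i$ denote the unit vectors.

To each occupied layout site $u$ assign a *cell*. It consists of $4u$, of $4u+e_1$, and of the sites $4u+je_i$, $j=1,2,3$, for every used bond $(u,u+e_i)$. Bonds between different cells correspond one to one to used bonds.

Choose a constant height $h_0$ above all cells. Let $T$ consist of all sites above $h_0$, together with all sites off the bottom plate with $(x_1,x_2)\equiv(1,1)\pmod4$. Let $S$ consist of the sites that are neither in $T$ nor in a cell. Label the bonds as follows:

- Bonds inside $S$, inside $T$ or inside a cell are rigid.
- A bond between two cells is rigid if it comes from inside some $\Gamma'_v$. Otherwise it is an arrow directed like its arc.
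- All other bonds are arrows, directed from $S$ to a cell, from $S$ to $T$, or from a cell to $T$.

No bond is absent.

Each site of $T$ is joined vertically, within $T$, to the top plate. Call a column *free* if $x_1,x_2\not\equiv0$ and $(x_1,x_2)\not\equiv(1,1)$ modulo 4. A free column lies in $S$ up to height $h_0$. A site of $S$ with exactly one of $x_1,x_2$ divisible by 4 reaches a free column when that coordinate is decreased by 1. If both are divisible by 4, then $x-e_1\in S$, because $x-e_1$ can lie in a cell only if $x$ does. So each site of $S$ is joined within $S$ to the bottom plate, using at most two horizontal steps.

Finally, the site $4u+e_1$ of each cell is adjacent to $4u+e_1-e_2\in S$ and to $4u+e_1+e_2\in T$.

It follows that every arrow lies on a plate-to-plate path of rigid bonds and forward arrows that stays within a bounded horizontal distance of it. Take one such path for each arrow. All arrows lie at height at most $h_0+1$, so the number of uses of any bond is bounded in terms of $d$.

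Step 4 now gives couplings in $\{1,\dots,\kappa(d)\}$. The ground states are $+$ on $S$ and $-$ on $T$, and they correspond one to one to the solutions of the implication system.

*Step 6: case (b).* Make the bonds inside each $\Gamma'_v$ rigid. Put an arrow on the chosen bond of each arc, one from the bottom plate into each $\Gamma'_v$, and one from each $\Gamma'_v$ to the top plate. All other bonds are absent.

Take one path through each $\Gamma'_v$, and one through $\Gamma'_u$ and then $\Gamma'_v$ for each arc $u\to v$. Step 4 applies with $\kappa=\Delta+2$. Then $D$ is the number of solutions times a known power of 2 from the isolated sites.

To obtain couplings in $\{0,1\}$, put $b=2d\kappa$. Replace every site by a block of large constant side $M>b^2$ with all internal couplings 1. Replace each coupling $J$ by $J$ unit bonds between the two blocks, keeping the ends of all such bonds in any one block more than $b^2$ apart. The blocks of the plates are pinned on their outer layer.

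In a ground state each block contains at most $b$ broken bonds, since otherwise making it constant would lower the energy. By the Lemma, all but $b^2/4$ of its spins agree. If the block has pinned spins, they belong to this majority.

A connected component of the exceptional spins meets at most one external bond, and at least two broken bonds of the block. Flipping it would lower the energy. So every block is constant, and the new sample has the same degeneracy as the old one. ∎
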